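\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\vt}{\vartheta}

\begin{document}

\begin{center}
{\large\sc A Monotonicity Proof of Non-vanishing for the\\
Central Derivative of Canonical Hecke L-functions}

\medskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{1}

Fix an imaginary quadratic field $K$ with discriminant $-D<-4$ and ring of
integers $\OK$. Following Rohrlich \cite{Ro1}, call a Hecke character $\chi$
of $K$ \emph{canonical} if every prime factor of its conductor $\ff$ divides
$D$, and if
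\begin{equation}\label{can}
\chi(\bar\fa)=\overline{\chi(\fa)},\qquad \chi(\alpha\OK)=\pm\alpha
\end{equation}
whenever $\fa$ and $\alpha$ are prime to $\ff$. The completed L-function of
such a character obeys $\Lambda(s,\chi)=W(\chi)\Lambda(2-s,\chi)$ with
$W(\chi)=\pm1$. This note gives a short proof of the following theorem of
Miller and Yang \cite{MY}.

\begin{thm}\label{main}
If $\chi$ is canonical and $W(\chi)=-1$, then $\Lambda'(1,\chi)\ne0$.
\end{thm}

For $W(\chi)=1$, Montgomery and Rohrlich \cite{MR} had earlier shown that
$\Lambda(1,\chi)\neq0$. Together with \cite{GZ} and \cite{KL}, the two
theorems determine the Mordell--Weil ranks of Gross's curves $A(p)$
\cite{Gr}; see \cite[\S6]{MY}.

Like Miller and Yang, we use Galois conjugation and a corollary of the
Gross--Zagier formula to pass to the partial L-series of the principal ideals.
They split its derivative into a main term and a remainder. The main term is
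compared with a sum over Liouville's function, which is estimated by
numerical integration along a contour avoiding the zeros of $\zeta$. The
remainder is bounded separately, and the cases $D=8$ and $11$ are computed
directly. Later results, such as \cite{LX} and \cite{LY}, cover wider families
but are asymptotic in $D$.

Our proof has no remainder term and no exceptional discriminants, and it needs
no computer. We show that the derivative of the partial L-series is a positive
multiple of $H(4)-H(1)$ for an explicit function $H$, and that $H'$ is a sum
of non-negative terms. The sharpest numerical inequality required is
\[
\frac1{2\pi}+\frac1{\sqrt{11}}<\frac16+\frac13=\frac12 .
\]

Section~\ref{strategy} deduces Theorem~\ref{main} from two propositions, which
are proved in Sections~\ref{theta} and~\ref{mono}. Section~\ref{plus} shows
that the same calculation gives the theorem of Montgomery and Rohrlich. We do
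not treat the separate result of \cite{MY} on quadratic twists.

\subsection*{Acknowledgements}
The reduction to the principal class is due to Rohrlich \cite{Ro1,Ro3} and,
for derivatives, appears in \cite{MY}; a proof is included below. The function
$H$ is a central derivative of a weight one Eisenstein series, restricted to
the imaginary axis. Fourier expansions of such derivatives, in which the
non-negative numbers $b(n)$ of Section~\ref{mono} essentially appear, were
found by Kudla, Rapoport and Yang \cite{KRY}. T.~Yang \cite{TY} applied
expansions of this kind to compute central derivatives of Hecke L-functions.
No result of these last two papers is used here. The step that I have not
found in the literature is the use of monotonicity to obtain non-vanishing.

\section{Notation and Outline}\label{strategy}

Let $\kappa=\left(\frac{-D}{\cdot}\right)$, an odd primitive quadratic
character modulo $D$. Let $\chi$ be canonical, with root number $W=W(\chi)$.
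Write $\chi(\alpha\OK)=\epsilon(\alpha)\alpha$, where $\epsilon$ is a
quadratic character of $(\OK/\ff)^*$, extended by zero. By (\ref{can}),
$\epsilon(\bar\alpha)=\epsilon(\alpha)$. We use the following standard facts
from \cite{Ro1,Ro2}.
\begin{itemize}
\item[(a)] Either $D$ is odd and $\ff=\sqrt{-D}\,\OK$, or $8\mid D$ and
$\ff=2\sqrt{-D}\,\OK$.
\item[(b)] $\epsilon(n)=\kappa(n)$ for $n\in\Z$.
\item[(c)] The twists of $\chi$ by ideal class characters are canonical and
have root number $W$. If $D$ is odd, then $W=\kappa(2)$.
\end{itemize}
Put
\[
c=\begin{cases}2,& D\text{ odd},\\ 1,& D\text{ even},\end{cases}
\qquad B=\sqrt{D\,N\ff}=\frac{2D}{c},
\]
so that $\Lambda(s,\chi)=(B/2\pi)^s\Gamma(s)L(s,\chi)$. Let $L_1(s)$ be the
sum of $\chi(\fa)N\fa^{-s}$ over the principal integral ideals, and set
$\Lambda_1(s)=(B/2\pi)^s\Gamma(s)L_1(s)$. Averaging over the twists in (c)
shows that $\Lambda_1$ is entire and that
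\begin{equation}\label{fe}
\Lambda_1(s)=W\Lambda_1(2-s).
\end{equation}

The series $f=\sum_\fa\chi(\fa)q^{N\fa}$ is a newform of weight 2 on
$\Gamma_0(B^2)$ \cite[Theorem 4.8.2]{Mi}. Our one deep input, also used in
\cite{MY}, is a general result of Gross and Zagier
\cite[Chapter V, Corollary 1.3]{GZ}: \emph{if the L-function of a weight 2
newform on $\Gamma_0(N)$ vanishes to order at least 2 at $s=1$, then so does
that of each Galois conjugate of the form.}

\begin{lem}\label{reduce}
If $W=-1$ and $\Lambda'(1,\chi)=0$, then $\Lambda_1'(1)=0$.
\end{lem}

\begin{proof}
Let $T$ be the number field generated over $K$ by the values of $\chi$.
Suppose that $\fa$ is prime to $\ff$ and has order $k>1$ in the class group.
Then $\gamma=\chi(\fa)^k$ is a generator of $\fa^k$. By Capelli's criterion
\cite[Chapter VI, Theorem 9.1]{La}, $X^k-\gamma$ is irreducible over $K$
unless $\gamma\in K^p$ for a prime $p\mid k$, or $4\mid k$ and
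$\gamma\in-4K^4$. These cases would make $\fa^{k/p}$ or $\fa^{k/2}$ principal,
so they do not occur. Hence $\operatorname{Tr}_{T/K}\chi(\fa)=0$. Summing over
the $K$-embeddings $\sigma:T\to\C$ therefore gives
\begin{equation}\label{trace}
\sum_\sigma L(s,f^\sigma)=[T:K]\,L_1(s).
\end{equation}
By hypothesis $L(s,f)=L(s,\chi)$ vanishes to order at least 2 at $s=1$. The
same then holds for every term on the left, and so for $L_1$.
\end{proof}

We shall express $\Lambda_1'(1)$ through the theta functions
\[
\Theta(t)=\sum_{u\ge1}\kappa(u)\,u\,e^{-\pi u^2t/D},\qquad
\vt(t)=\sum_{v\in\Z}e^{-\pi v^2t}\qquad(t>0).
\]
The Gauss sum of $\kappa$ is $i\sqrt D$, so their classical transformation
laws \cite[Chapters 8 and 9]{Da} read
\begin{equation}\label{inv}
\Theta(1/t)=t^{3/2}\Theta(t),\qquad \vt(1/t)=t^{1/2}\vt(t).
\end{equation}
Define
\begin{equation}\label{Hdef}
H(y)=\int_0^\infty\Theta(t)\,\vt(yt)\log(ct)\,dt\qquad(y>0).
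\end{equation}
By (\ref{inv}), $\Theta(t)=O(e^{-\delta(t+1/t)})$ for some $\delta>0$, while
$\vt(t)$ and $t\vt'(t)$ are $O(1+t^{-1/2})$. Thus (\ref{Hdef}) and the similar
integrals below converge absolutely and may be differentiated under the
integral sign.

\begin{prop}\label{identity}
If $W=-1$, then $\Lambda_1'(1)=\dfrac4c\,\bigl(H(4)-H(1)\bigr)$.
\end{prop}

\begin{prop}\label{increasing}
If $\dfrac1{2\pi}+\dfrac1{\sqrt D}<\dfrac1c$, then $H'(y)>0$ for all $y\ge1$.
\end{prop}

\subsection*{Proof of Theorem~\ref{main}}
If $D$ is odd, then $\kappa(2)=W=-1$. So $D\equiv3\pmod 8$, whence $D\ge11$
and $\frac1{2\pi}+\frac1{\sqrt D}<\frac16+\frac13=\frac1c$. If $D$ is even,
then $D\ge8$ and $\frac1{2\pi}+\frac1{\sqrt D}<\frac16+\frac12<\frac1c$. In
both cases the two propositions give $\Lambda_1'(1)>0$, and
Lemma~\ref{reduce} gives $\Lambda'(1,\chi)\neq0$.\qed

\section{The Theta Series of the Principal Class}\label{theta}

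This section proves Proposition~\ref{identity}. Since $\OK^*=\{\pm1\}$ and
$\epsilon(\bar\alpha)=\epsilon(\alpha)$, we have
\begin{equation}\label{mellin}
\Lambda_1(s)=\int_0^\infty S(t)\,t^{s-1}dt,\qquad
S(t)=\frac12\sum_{\alpha\in\OK}\epsilon(\alpha)\operatorname{Re}(\alpha)\,
e^{-2\pi|\alpha|^2t/B}.
\end{equation}
This holds at first for $\operatorname{Re}s>3/2$, and then for all $s$,
because (\ref{Sodd}) and (\ref{Seven}) below show that $S$ decays rapidly at
$0$ and $\infty$.

For a function $F$ on $(0,\infty)$ write $F^*(t)=t^{-2}F(1/t)$. This
involution replaces $s$ by $2-s$ in the Mellin transform, and by (\ref{inv})
\begin{equation}\label{star}
\bigl(\Theta(at)\vt(bt)\bigr)^*=a^{-3/2}b^{-1/2}\,\Theta(t/a)\vt(t/b).
\end{equation}

\begin{lem}\label{split}
For either sign of $W$ we have $S=WF+F^*$, where
\[
F(t)=\begin{cases}
\frac12\,\Theta(t/2)\bigl(\vt(t/2)-\vt(2t)\bigr),& D\text{ odd},\\[3pt]
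\Theta(t)\bigl(\vt(t/4)-\vt(t)\bigr),& D\text{ even}.
\end{cases}
\]
\end{lem}

\begin{proof}
From (\ref{star}),
\begin{equation}\label{Fstar}
F^*(t)=\begin{cases}
\Theta(2t)\bigl(2\vt(2t)-\vt(t/2)\bigr),& D\text{ odd},\\[3pt]
\Theta(t)\bigl(2\vt(4t)-\vt(t)\bigr),& D\text{ even}.
\end{cases}
\end{equation}

Let $D$ be odd, and write $\alpha=(u+v\sqrt{-D})/2$ with $u\equiv v\pmod2$.
Then $2\alpha\equiv u\pmod\ff$, so
$\epsilon(\alpha)=\kappa(2)\kappa(u)=W\kappa(u)$ and
\[
S(t)=\frac W2\sum_{\substack{u\ge1,\ v\in\Z\\ u\equiv v\ (2)}}
\kappa(u)\,u\,e^{-\pi u^2t/(2D)}\,e^{-\pi v^2t/2}.
\]
The sum over even $u$ is $2W\Theta(2t)$, and the sum over even $v$ is
$\vt(2t)$. Separating the two parities gives
\begin{equation}\label{Sodd}
S(t)=\Theta(2t)\vt(2t)+\frac W2\bigl(\Theta(t/2)-2W\Theta(2t)\bigr)
\bigl(\vt(t/2)-\vt(2t)\bigr),
\end{equation}
which is $WF+F^*$.

Let $D$ be even. Then $\OK=\Z[\omega]$ and $\ff=4\omega\OK$, where
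$\omega=\sqrt{-D}/2$. The function $\psi(v)=\epsilon(1+v\omega)$ on $\Z$ is
even, has period 4, and takes the values $\pm1$. If $u$ is prime to $D$, then
$u+v\omega\equiv u(1+uv\omega)\pmod\ff$ and $uv\equiv\pm v\pmod 4$. Hence
\[
\epsilon(u+v\omega)=\kappa(u)\psi(v).
\]
For all other $u$, both sides vanish. Applying this formula to
$(1+\omega)(1-\omega)$ and to $(1+\omega)^2$ yields
\[
\kappa(1+D/4)=1,\qquad \kappa(1-D/4)\,\psi(2)=1 .
\]
As $\kappa$ is primitive and $4\mid D$, we have $\kappa(n+D/2)=-\kappa(n)$.
Therefore $\psi(2)=-1$. Sorting $v$ modulo 4 now gives
\begin{equation}\label{Seven}
S(t)=\Theta(t)\sum_{v\in\Z}\psi(v)e^{-\pi v^2t/4}=\psi(1)F(t)+F^*(t).
\end{equation}
In particular $S^*=\psi(1)S$, that is, $\Lambda_1(2-s)=\psi(1)\Lambda_1(s)$.
Since $\Lambda_1$ is not identically zero, (\ref{fe}) forces $\psi(1)=W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{identity}]
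Replacing $F$ by $F^*$ changes the sign of $\int_0^\infty F(t)\log t\,dt$.
Since $S=F^*-F$, differentiating (\ref{mellin}) gives
\[
\Lambda_1'(1)=-2\int_0^\infty F(t)\log t\,dt=2\int_0^\infty F^*(t)\log t\,dt.
\]
For odd $D$, the substitution $t\mapsto2t$ turns the middle expression into
$2(H(4)-H(1))$. For even $D$, the last expression is $4H(4)-2H(1)$ by
(\ref{Fstar}). In this case $H(1)=0$, because $c=1$ and
$(\Theta\vt)^*=\Theta\vt$, so the value is $4(H(4)-H(1))$.
\end{proof}

\section{The Monotonicity of $H$}\label{mono}

This section proves Proposition~\ref{increasing}. The character $\kappa$ will
enter only through the divisor sums
\[
r(n)=\sum_{uv=n}\kappa(u),\qquad b(n)=\sum_{uv=n}\kappa(u)\log\frac vu .
\]

\begin{lem}\label{pos}
For all $n\ge1$, $r(n)\ge0$ and $b(n)\ge0$.
\end{lem}

\begin{proof}
The number of ideals of $\OK$ of norm $n$ is $r(n)$. For $b$ we have
\[
\sum_{n\ge1}\frac{b(n)}{n^s}=\zeta(s)L'(s,\kappa)-\zeta'(s)L(s,\kappa)
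=\sum_{n\ge1}\frac{r(n)}{n^s}\cdot
\sum_{p}\sum_{k\ge1}\frac{(1-\kappa(p)^k)\log p}{p^{ks}},
\]
and both factors on the right have non-negative coefficients.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{increasing}]
Differentiate (\ref{Hdef}), use $t\,\Theta(t)=t^{-1/2}\Theta(1/t)$, and expand
both theta series:
\[
H'(y)=-2\pi\sum_{u,v\ge1}\kappa(u)\,uv^2\int_0^\infty
e^{-\pi u^2/(Dt)-\pi v^2yt}\log(ct)\,\frac{dt}{\sqrt t}.
\]
Substitute $t=ux/v$ and collect the terms with $uv=n$. With
\[
w_n(x)=x^{-1/2}\exp\Bigl(-\pi n\Bigl(yx+\frac1{Dx}\Bigr)\Bigr),
\]
the result is
\begin{equation}\label{key}
H'(y)=2\pi\sum_{n\ge1}n^{3/2}\int_0^\infty
\bigl(b(n)-r(n)\log(cx)\bigr)\,w_n(x)\,dx .
\end{equation}
The rearrangements are justified by absolute convergence, since
$w_n(x)\le e^{-2\pi(n-1)\sqrt{y/D}}\,w_1(x)$.

By Lemma~\ref{pos} and $r(1)=1$, it is enough to show that
$\int_0^\infty\log(cx)\,w_n(x)\,dx<0$ for every $n$. Take the logarithmic
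derivative in $\lambda$ of the classical integral
\[
\int_0^\infty e^{-\lambda x-\mu/x}\,\frac{dx}{\sqrt x}
=\sqrt{\frac\pi\lambda}\;e^{-2\sqrt{\lambda\mu}}\qquad(\lambda,\mu>0),
\]
and put $\lambda=\pi ny$, $\mu=\pi n/D$. For $y\ge1$ this gives
\[
\frac{\int_0^\infty x\,w_n(x)\,dx}{\int_0^\infty w_n(x)\,dx}
=\frac1{2\pi ny}+\frac1{\sqrt{Dy}}
\le\frac1{2\pi}+\frac1{\sqrt D}<\frac1c .
\]
Consequently
\[
\int_0^\infty\log(cx)\,w_n(x)\,dx\le\int_0^\infty(cx-1)\,w_n(x)\,dx<0 .
\qedhere
\]
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{An Application to Central Values}\label{plus}

Omitting the logarithm from the argument settles the other root number.

\begin{thm}[Montgomery--Rohrlich \cite{MR}]
If $\chi$ is canonical and $W(\chi)=1$, then $\Lambda(1,\chi)\ne0$.
\end{thm}

\begin{proof}
Let $I(y)=\int_0^\infty\Theta(t)\vt(yt)\,dt$. The calculation leading to
(\ref{key}) gives
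\[
I'(y)=-2\pi\sum_{n\ge1}n^{3/2}r(n)\int_0^\infty w_n(x)\,dx<0\qquad(y>0).
\]
By Lemma~\ref{split}, $\Lambda_1(1)=2\int_0^\infty F(t)\,dt$. This equals
$2(I(1)-I(4))$ for odd $D$ and $2(I(1/4)-I(1))$ for even $D$, so it is
positive. By (\ref{trace}), $L(1,f^\sigma)\neq0$ for some $\sigma$. Shimura
\cite{Sh} proved that the values at $s=1$ of the L-functions of conjugate
weight 2 newforms vanish simultaneously. Hence $L(1,\chi)\ne0$.
\end{proof}

\end{document}
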